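\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[unicode]{hyperref}

\def\F{\mathcal F}
\def\HH{\mathbb H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Universal Planar Graphs up to Splitting Vertices in Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Some planar graph contains every countable planar graph as a minor (Diestel and K\"uhn), but none contains all of them as topological minors (Krill, Lehner). We determine where between these two relations the answer changes. We construct a planar graph which contains a subdivision of every countable planar graph once each vertex has been split into at most three vertices. In particular, it contains every countable planar graph as a minor whose branch sets are finite paths. The number three is best possible in a strong sense: a countable graph for which splitting into two vertices always suffices has an infinite clique minor.
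\end{abstract}

\maketitle

\section{Introduction}

Given a containment relation $\sqsubseteq$, a member of a class of graphs is \emph{$\sqsubseteq$-universal} if it contains all members of the class. Throughout, graphs are countable.

Ulam's problem asks for a universal planar graph. Pach \cite{pach} showed that none exists for the subgraph relation, so the problem became to find the strongest relation for which one does exist. The following two theorems are the known bounds.

\begin{theorem}[Diestel and K\"uhn \cite{dk}]\label{minor}
The class of planar graphs has a minor-universal member.
\end{theorem}

\begin{theorem}[Krill \cite{krill}, Lehner \cite{lehner}]\label{top}
The class of planar graphs has no topological minor-universal member.
\end{theorem}

There is a wide gap between them. A topological minor keeps every vertex in one piece. The proofs of Theorem \ref{minor} in \cite{dk,kont} begin by expanding vertices into subcubic trees, so that a vertex of infinite degree is broken into infinitely many pieces. It is natural to count the pieces. We write $G\unlhd_s\Gamma$ if $\Gamma$ contains a subdivision of a model of $G$ in which each branch set has at most $s$ vertices. Thus $\unlhd_1$ is the topological minor relation, the relations become weaker as $s$ grows, and all of them are stronger than the minor relation. We find the exact threshold:

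\begin{theorem}\label{main}
The class of planar graphs has a $\unlhd_s$-universal member if and only if $s\geq 3$.
\end{theorem}

Both halves hold in a stronger form. On the positive side, the edges of $G$ need not be subdivided at all:

\begin{theorem}\label{pos-intro}
There is a planar graph which contains every planar graph $G$ as a minor in such a way that each branch set is a finite path, and the edges of $G$ attach to each of these paths in at most three vertices.
\end{theorem}

To our knowledge, it was not known before that Theorem \ref{minor} holds with finite branch sets. Lehner \cite{lehner} showed that no splitting is needed for the \emph{locally finite} planar graphs, so the difficulty lies in the vertices of infinite degree.

On the negative side, the host does not merely fail to be planar:

\begin{theorem}\label{neg}
If $G\unlhd_2\Gamma$ for every planar graph $G$, then $\Gamma$ has an infinite clique minor.
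\end{theorem}

Huynh, Mohar, \v{S}\'amal, Thomassen and Wood \cite{huynh} obtained this conclusion for graphs containing all planar graphs as subgraphs, and Lehner \cite{lehner} for topological minors. Both papers also find subdivisions of all finite cliques, which we do not consider.

Georgakopoulos \cite{geo} extended Theorem \ref{minor} to the graphs without a $K^5$ minor and to those without a $K_{3,3}$ minor. For the second class, our results give the same threshold:

\begin{corollary}\label{k33}
The class of graphs without a $K_{3,3}$ minor has a $\unlhd_s$-universal member if and only if $s\geq 3$.
\end{corollary}

We prove Theorem \ref{pos-intro} in Section \ref{sec-pos} and Theorem \ref{neg} in Section \ref{sec-neg}, and we use several earlier ideas. Building a host by filling faces recursively goes back to \cite{dk}, and the hosts in \cite{lehner} and \cite[Lemma 4.1]{krill} also line up countably many alternatives along disjoint paths. Replacing edges by infinitely many parallel paths is the device of \cite{krill,lehner}, and producing a clique minor from crossings over a grid is the strategy of \cite{huynh,lehner}. The new ingredients are a way of cutting a planar graph along a subgraph of maximum degree three, and a counting argument which shows that this degree cannot be lowered.

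Our method leaves the following open.

\begin{question}
Does every class defined by excluding finitely many finite connected minors have a $\unlhd_s$-universal member for some $s$? Does $s=3$ suffice for the graphs without a $K^5$ minor?
\end{question}

\section{Preliminaries}\label{sec-prelim}

Our notation follows \cite{diestel}. A \emph{model} of $G$ is a graph whose vertex set is partitioned into connected \emph{branch sets} $V_z$, for $z\in V(G)$, such that $V_y$ and $V_z$ are adjacent exactly if $yz\in E(G)$. For a set $X$ of vertices, $N(X)$ is the set of its neighbours outside $X$. A \emph{bridge} of a cycle $C$ is a chord of $C$, or a component of the graph minus $C$ together with its edges to $C$. Its \emph{attachments} are its vertices on $C$.

A countable graph is planar if and only if its finite subgraphs are. A \emph{plane graph} is a graph with a cyclic order of the edges at each vertex, such that every finite subgraph has a drawing in the sphere which induces these orders. By compactness, every planar graph can be made plane. If $H$ is a finite connected subgraph of a connected plane graph, then every vertex or edge outside $H$ lies in a well-defined face of $H$. In particular, each cycle has two sides. Whether a modification of a plane graph is again plane can be checked in drawings of finite subgraphs.

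We use two simple facts. First, if $A$ is a finite set of vertices in a planar graph $P$, then only finitely many components of $P-A$ have three or more neighbours, since $P$ has no $K_{3,3}$ minor. Second, every planar graph is a subgraph of a 2-connected one, since edge-maximal planar graphs on at least three vertices are 2-connected.

\section{Splitting Vertices in Three -- Positive Results}\label{sec-pos}

This section is devoted to the following version of Theorem \ref{pos-intro}.

\begin{theorem}\label{pos}
There is a planar graph $\Gamma$ with the following property. For every planar graph $G$ there are disjoint finite paths $B_v\subseteq\Gamma$ and sets $N_v\subseteq V(B_v)$ of size at most three, for $v\in V(G)$, such that $\Gamma$ has an $N_u$--$N_v$ edge whenever $uv\in E(G)$. If a vertex or an edge of $G$ is prescribed, then $B_v$ can be taken trivial for that vertex or for both ends of that edge.
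\end{theorem}

Clearly $G\unlhd_3\Gamma$ follows. We allow parallel edges in auxiliary graphs, and delete them from $\Gamma$ at the end.

The plan is to embed finitely many vertices of $G$ and to cut the rest into pieces. Each piece is attached to just one of the embedded vertices, and otherwise only by finitely many new edges. Such pieces can be moved to any place near that vertex, so the host can offer countably many ways of continuing, side by side. We now describe the pieces.

\begin{definition}
A \emph{petal} is a plane graph $P$ with an \emph{outer vertex} $o$ of finite degree and a distinguished edge at $o$, the \emph{stalk}. The other end of the stalk is the \emph{pole}. The remaining edges at $o$ are the \emph{ports}, and their number is the \emph{order} of $P$. The petal is \emph{proper} if $P-o$ is simple and 2-connected and $o$ has at least two neighbours.

A \emph{hole} of a plane graph is a marked vertex $h$ of finite degree with a stalk. Its pole, ports and order are defined in the same way, and its pole is never a hole. To \emph{insert} a petal at a hole of the same order, we delete $o$ and $h$ and join their edges in pairs: stalk to stalk, and then clockwise around $o$ and anticlockwise around $h$. Finally we contract the edge formed by the two stalks.
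\end{definition}

Inserting a petal in a plane graph gives a plane graph, in which the two poles are identified.

For the next three lemmas we fix a proper petal $P$. Note that $P$ is 2-connected. We consider components $D$ of $P-A$, where $A$ is a finite set containing $o$ and its neighbours. Put $k:=|N(D)|\geq 2$. We call $D$
\begin{itemize}
\item \emph{tidy} if no cycle in $P[D\cup N(D)]$ with at most one vertex in $N(D)$ has vertices of $N(D)$ on both of its sides, and
\item \emph{linked} if it contains a ray no tail of which can be separated from $N(D)$ in $P[D\cup N(D)]$ by fewer than $k$ vertices.
\end{itemize}
If $D$ is tidy, then every cycle as in the first item has a side which contains only vertices of $D$, because $P$ is 2-connected.

\begin{lemma}\label{activate}
Every finite set of vertices of $P$ lies in a set $A$ as above such that each component of $P-A$ is tidy, and is linked or has at most three neighbours.
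\end{lemma}

\begin{proof}
Begin with a finite set $A$ which contains the given set, $o$ and $N(o)$, and for which $P[A]-o$ is 2-connected. A cycle meeting $P[A]-o$ in at most one vertex has the rest of that graph on one side, so all components of $P-A$ are tidy.

Let $D$ be a tidy component which has $k\geq 4$ neighbours and is not linked. We find a finite set $A'\subseteq D$ such that all components of $D-A'$ are tidy and have fewer than $k$ neighbours. As only finitely many components have more than two neighbours, finitely many repetitions of this step prove the lemma.

Call $X\subseteq D$ \emph{small} if $|N(X)|<k$. Call a subset of $D$ \emph{covered} if all but finitely many of its vertices lie in a union of finitely many small sets. We first show that $D$ is covered. Suppose not, and let $W_1\subseteq W_2\subseteq\dots$ be finite sets with union $D$. The components of $D-W_n$ with at most two neighbours form finitely many small sets when we group them by their neighbourhoods, and there are only finitely many other components. So we can choose components $D_n$ of $D-W_n$ which are not covered and satisfy $D_1\supseteq D_2\supseteq\dots$. Some ray has a tail in every $D_n$. Since $D$ is not linked, a set $S$ of fewer than $k$ vertices separates a tail of this ray from $N(D)$. Hence a tail lies in a component $X$ of $P[D\cup N(D)]-S$ which avoids $N(D)$. But $X$ is small and contains $D_n$ for large $n$, a contradiction.

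Next we make the finitely many small sets in the cover disjoint and non-adjacent. For two of them, $X$ and $Y$, let $X':=X\setminus(Y\cup N(Y))$ and $Y':=Y\setminus(X\cup N(X))$. We have $N(X')\subseteq(N(X)\setminus Y)\cup(X\cap N(Y))$, and similarly for $Y'$. Therefore
$$|N(X')|+|N(Y')|\leq|N(X)|+|N(Y)|,$$
and we may assume that $X'$ is small. Replacing $X$ by $X'$ separates this pair and removes only finitely many vertices from the union. After treating all pairs, the vertices of $D$ outside the small sets form a finite set $A'$ such that all components of $D-A'$ are small.

Choose $A'$ minimal with this property. Suppose that a component $D'$ of $D-A'$ is not tidy, as witnessed by a cycle $O$. Since $D$ is tidy, one side of $O$ contains only vertices of $D$. This side contains a neighbour of $D'$, which lies in $A'$. Remove from $A'$ all vertices on this side. The components that change now have all their neighbours in $N(D')$, which contradicts minimality.
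\end{proof}

Let $D$ be a tidy component. For each $c\in N(D)$, the edges between $c$ and $D$ are consecutive both around $c$ and around $D$. So we can draw an auxiliary cycle $c_1\dots c_k$ through $N(D)$ whose inside contains precisely $D$ and the edges incident with $D$. We denote its edges by $e_i=c_ic_{i+1}$, with indices modulo $k$. For $k=2$, the edges $e_1$ and $e_2$ are parallel.

A \emph{gate at $e_i$} is a $c_i$--$c_{i+1}$ path $Q$ whose interior is non-empty and lies in $D$. It divides the inside of the auxiliary cycle into two parts. The part incident with $e_i$ is \emph{behind} $Q$, and the other is \emph{in front of} $Q$. To \emph{enlarge} $D$ means to add new vertices to it, together with edges inside the auxiliary cycle, keeping $D$ connected and $P$ proper. A linked component stays linked when we enlarge it.

\begin{lemma}\label{gates}
We can enlarge $D$ so that for every $i$ there are gates $Q^i_1,Q^i_2,\dots$ at $e_i$, each of which has its interior behind the previous one.
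\end{lemma}

\begin{proof}
Choose the gates greedily, and suppose that we cannot continue after a gate $Q$. Then no bridge of the cycle $Q+e_i$ lying behind $Q$ attaches to both $c_i$ and $c_{i+1}$. Consider the neighbour of $c_i$ on $Q$ and the attachments of those bridges behind $Q$ which attach to $c_i$. Let $w$ be the last of these vertices along $Q$. It is an inner vertex of $Q$.

No bridge behind $Q$ has attachments strictly on both sides of $w$. Indeed, by the choice of $w$ such a bridge would not attach to $c_i$, so it would cross a bridge attaching to $c_i$ and $w$. We can therefore add a vertex $x_1$ behind all these bridges and join it to $c_i$, $w$ and $c_{i+1}$. Behind the gate $c_ix_1c_{i+1}$ we add a ray $x_1x_2\dots$ and join all its vertices to $c_i$ and $c_{i+1}$.
\end{proof}

Fix such gates. Every vertex of $D$ is joined to the interior of $Q^i_1$ by a finite path in $D$, so it lies in front of $Q^i_j$ for all large $j$. This implies:
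\begin{itemize}
\item[$(*)$] Let $H$ be a finite connected graph consisting of the auxiliary cycle and some vertices and edges inside it. For all large $j$, the interior of $Q^i_j$ and everything behind it lie in the inner face of $H$ incident with $e_i$.
\end{itemize}
A ray in $D$ \emph{runs into $e_i$} if it has a tail behind every $Q^i_j$. It then meets all but finitely many of these gates. Such a ray exists: join the interiors of consecutive gates by shortest paths in $D$, and take any ray in the resulting locally finite graph. Now apply $(*)$ to the auxiliary cycle together with a finite tree in $D$ and one edge from this tree to each $c_i$. It shows that rays running into different edges have disjoint tails.

The next lemma is the source of the number three.

\begin{lemma}\label{tree}
If $D$ is linked or $k\leq 3$, then $D$ contains a tree $K$ of maximum degree at most three which is the union of a finite tree and rays $R_1,\dots,R_k$, where $R_i$ runs into $e_i$.
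\end{lemma}

\begin{proof}
Choose rays $R_i$ running into the edges $e_i$. If $k\leq 3$, connect disjoint tails of them by a tree without leaves that has no further ends. This tree has maximum degree at most three.

Now let $k\geq 4$, and let $R$ be a ray witnessing that $D$ is linked. If $R$ runs into some $e_i$, we take $R_i:=R$. Let $Y\subseteq D$ be a connected subgraph which consists of the rays $R_i\neq R$ and finitely many other vertices, and which contains a neighbour of every $c_i$. Some tail $R'$ of $R$ avoids $Y$. By Menger's theorem there are disjoint $N(D)$--$R'$ paths $L_1,\dots,L_k$ through $D$, where $L_i$ starts in $c_i$. These paths and a finite segment of $R'$ form a tree with leaves $c_1,\dots,c_k$. It divides the inside of the auxiliary cycle into faces $f_1,\dots,f_k$, where $f_i$ is bounded by $e_i$, $L_i$, $L_{i+1}$ and a segment of $R'$.

Let $R_i\neq R$. By $(*)$, a tail of $R_i$ lies in $f_i$. A neighbour of $c_{i+2}$ does not lie in $f_i$. As $Y$ is connected and avoids $R'$, it contains a ray $S_i$ which starts in an inner vertex of $L_i$ or $L_{i+1}$, otherwise lies in $f_i$, and shares a tail with $R_i$.

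The union of $R'$, the paths $L_j$ and the rays $S_i$ is a tree. Let $K$ be the smallest subtree that contains all rays $S_i$ and, if $R$ is one of the rays $R_i$, the part of $R'$ from the last of the paths $L_j$ onwards. The vertices of $R'$ have degree at most three in $K$. Only $S_{j-1}$ and $S_j$ can start on $L_j$. If they start in the same vertex, then the part of $L_j$ before this vertex does not belong to $K$. So the vertices of $L_j$ have degree at most three as well. Finally, replace each $R_i$ by a tail contained in $K$.
\end{proof}

We now cut $P$ into smaller petals. Take a set $A$ from Lemma \ref{activate}, and treat each component $D$ of $P-A$ as follows.

Enlarge $D$ by Lemma \ref{gates} and take $K$ from Lemma \ref{tree}. For every $i$, choose infinitely many of the gates $Q^i_j$, each far enough out. Follow them alternately from $c_i$ and from $c_{i+1}$ until they first meet $K$. By $(*)$, this gives paths $s_1,s_2,\dots$, the \emph{spokes} at $e_i$, whose ends $x_1,x_2,\dots$ have degree two in $K$ and occur in this order on $R_i$. Distinct spokes meet at most in $N(D)$. Let $H$ be the union of $K$ and all spokes. Every vertex of $H$ in $D$ has degree two or three in $H$.

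The path $E_n:=s_n\cup x_nR_ix_{n+1}\cup s_{n+1}$ is a gate at $e_i$. The spoke $s_{n+2}$ and the path $x_{n+1}R_ix_{n+2}$ divide the part behind $E_n$ into the part behind $E_{n+1}$ and a disc bounded by the cycle
$$Z_n:=s_n\cup x_nR_ix_{n+2}\cup s_{n+2}.$$
The part in front of all $k$ gates $E_1$ is divided by $K$ into $k$ \emph{central} discs. Each of all these discs is bounded by a cycle in $H$ which contains exactly one vertex of $A$. Such a cycle together with everything inside it is a \emph{cell}, and its vertex in $A$ is the \emph{pole} of the cell. Cells are simple and 2-connected. Every vertex of $D$ lies in front of $E_n$ for large $n$, so every edge incident with $D$ belongs to a cell.

Now we cut along $H$, that is, we make the cells disjoint apart from their poles. This replaces every vertex of $H$ in $D$ by two or three \emph{copies}, and it doubles the edges of $H$. For every edge $e$ of $H$ and each end $v\in D$ of $e$, we add an edge between the two copies of $v$ on either side of $e$. We call it a \emph{link} and say that it \emph{crosses} $e$. The resulting graph is plane, as one sees by widening the edges of $H$ into narrow strips. The copies of each vertex are connected by its links.

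Every cell becomes a proper petal when we add an outer vertex, join it to the pole by a stalk, and use the links at the cell as ports. Every copy in the cell is adjacent to this outer vertex. Replacing each cell, apart from its pole, by a hole gives a petal with holes, which we call a \emph{frame} of $P$. It consists of $P[A]$, the holes, their stalks and the links. Inserting the petals of the cells in the frame gives back the cut graph.

There are uncountably many frames, but the next lemma reduces them to countably many. Call a topological embedding of a frame in a petal with holes \emph{faithful} if
\begin{itemize}
\item it maps the outer vertex to the outer vertex and holes to holes, preserving their orders, their stalks and the cyclic orders of their edges,
\item it maps the other vertices to vertices that are not holes, and
\item it maps every link to a path with no hole in its interior, and every other edge to a single edge.
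\end{itemize}

\begin{lemma}\label{frames}
There is a countable set $\F$ of petals with holes such that every frame embeds faithfully in a member of $\F$.
\end{lemma}

\begin{proof}
An \emph{arm} with poles $a,b$ and $p$ entering edges is built by an infinite sequence of moves. At each time there is a finite list of loose edges, ordered from the side of $a$ to the side of $b$. At first these are the entering edges. The move $(a,q,q')$ adds a hole with a stalk to $a$. The first $q$ loose edges end in this hole, and they are replaced in the list by $q'$ new edges starting there. The move $(b,q,q')$ does the same at the other end of the list. We require that every loose edge eventually ends in a hole.

In a frame, the holes of the cells bounded by $Z_1,Z_2,\dots$ form an arm with poles $c_i,c_{i+1}$. Its list before the $n$th move consists of the links crossing $E_n$, in their order along $E_n$. Indeed, $E_{n+1}$ arises from $E_n$ by replacing the segment $E_n\cap Z_n$ at one of its ends by the rest of $Z_n$.

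A \emph{switch} replaces the current list by a new one of any desired length. It does so by inserting a finite grid, so large that any $t$ old edges can be joined to any $t$ new edges by disjoint paths, in order. Fix a sequence of moves in which every move occurs infinitely often. The \emph{standard arm} with $p$ entering edges performs these moves, each preceded by a switch, in such a way that exactly $p+j$ loose edges pass the $j$th hole without ending there.

Every arm with $p$ entering edges embeds in the standard arm, with holes mapped to holes of the same type. To see this, suppose that some moves have been simulated, that the $t$ current loose edges are represented by disjoint paths in the right order, and that all later holes are passed by at least $t$ edges. Let the next move be $(a,q,q')$, say. Choose a later hole of this type which is passed by at least $t-q+q'$ edges. Extend the $t$ paths past the holes before it. Lead the first $q$ of them into the chosen hole and the others past it, and start $q'$ new paths at that hole. This restores our assumption.

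Given a frame, replace all its arms by standard arms. Each component $D$ now corresponds to a \emph{piece} made of $k$ central holes and $k$ standard arms. There are only countably many types of pieces, and only finitely many of our pieces have $k\geq 3$. For any two vertices of $A$ which are the poles of a piece with $k=2$, delete all these pieces. In the place of one of them draw, side by side, infinitely many copies of every type of piece with two poles. The frame embeds faithfully in the resulting petal. As this petal is determined by finite data, only countably many such petals arise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
For each $p$ we define a petal $U_p$ of order $p$. Take the standard arm with $p$ entering edges, and let these edges start in a new outer vertex with a stalk to $a$. Delete $b$ and all holes except those of type $(a,p,0)$. At the remaining holes insert members of $\F$ of order $p$, each at least once; if there is none, delete these holes too. For every $F\in\F$ of order $p$, the ports of $U_p$ extend to disjoint paths which lead through the switches, in order, to the ports of a copy of $F$. This copy has the same pole as $U_p$.

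Let $\Gamma_0:=U_1$. We obtain $\Gamma_{n+1}$ from $\Gamma_n$ by inserting, for all $p$, a copy of $U_p$ at every hole of order $p$. Vertices other than holes, and edges between such vertices, are never changed again. Let $\Gamma$ consist of all these vertices and edges. It is countable, and it is planar because each of its finite subgraphs lies in some $\Gamma_n$.

Let $G$ be a planar graph, without loss of generality 2-connected, and enumerate its vertices. We may assume that an edge is prescribed. Adding an outer vertex next to this edge, adjacent to its two ends, turns $G$ into a proper petal of order one. We assign this petal to $\Gamma_0$.

We proceed in rounds. At the start of round $n$ we have a family of proper petals, assigned to distinct copies of the graphs $U_p$ that were added in forming $\Gamma_n$. Let $P$ be one of them, with outer vertex $o$. Choose $A$ by Lemma \ref{activate} so that it includes the first vertex of $G$ in $P$ that is not adjacent to $o$, if there is one. Cut $P$ and form its frame. By Lemma \ref{frames}, the frame embeds faithfully in some $F\in\F$. We use a copy of $F$ in the copy of $U_p$ assigned to $P$, and route the ports of $P$ to it through the switches. This maps $P[A]-o$ onto a subgraph of $\Gamma$, in agreement with the earlier image of the pole. It also maps the new links to paths between holes. We assign the petal of each cell to the copy of $U_p$ which is inserted at the image of its hole.

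Since each petal is treated within its own copy of $U_p$, the images of distinct vertices are distinct, and the paths are internally disjoint and avoid these images. If a vertex is split in some round, then its copies are adjacent to the outer vertices of their petals. So they belong to the sets $A$ of the next round and are never split again. In that round, each of its links is completed to a finite path in $\Gamma$ between the images of two of its copies. By the choice of the sets $A$, every vertex of $G$ is eventually either placed in such a set or split.

For $v\in V(G)$, let $N_v$ consist of the image of $v$, or of the images of its two or three copies. Let $B_v$ be the path through $N_v$ formed by the images of $|N_v|-1$ suitable links of $v$. An edge $uv$ of $G$, or a duplicate of it, is passed on from petal to cell until both its ends lie in the set $A$. It is then mapped to an $N_u$--$N_v$ edge of $\Gamma$. The ends of the prescribed edge belong to $A$ in the first round, so they are not split.
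\end{proof}

\section{Splitting Vertices in Two -- Negative Results}\label{sec-neg}

We now turn to Theorem \ref{neg}. A planar host has a closure property: every finite set $S$ lies in a finite set whose removal leaves no component with three neighbours in $S$. We construct a planar graph whose faces are filled so densely that these finite sets cannot disconnect them. If each vertex has only two parts, the following lemma then produces a component with three such neighbours.

\begin{lemma}\label{euler}
Let $T$ be a finite simple 2-connected plane graph whose inner faces are partitioned into classes, each connected in the dual graph. Suppose that every inner vertex \emph{marks} all but at most two of the classes incident with it, and that every vertex on the outer cycle marks all classes incident with it. Then some class is marked by three vertices.
\end{lemma}

\begin{proof}
In the dual of $T$, contract a spanning tree of each class. This gives a plane multigraph $M$ whose faces correspond to the vertices of $T$. The vertex $o$ representing the outer face of $T$ has degree $\ell\geq 3$, and $M-o$ is connected. Let $B$ be the block of $M$ containing $o$, and let $m$ be the number of its other vertices.

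Each face $\varphi$ of $B$ is bounded by a cycle, say of length $|\varphi|$. The loops and other blocks of $M$ inside $\varphi$ are attached at single vertices. So one face of $M$ inside $\varphi$ is incident with the whole boundary of $\varphi$. Let $v_\varphi$ be the corresponding vertex of $T$. These vertices are distinct, and $v_\varphi$ is incident with every class on the boundary of $\varphi$. Thus $v_\varphi$ marks at least $|\varphi|-2$ classes in $B$. For the $\ell$ faces at $o$, the vertex $v_\varphi$ lies on the outer cycle and marks at least $|\varphi|-1$ of them. By Euler's formula, the $m$ classes in $B$ receive at least
$$\sum_\varphi(|\varphi|-2)+\ell=2(m+1)-4+\ell>2m$$
marks.
\end{proof}

To treat hosts that are not planar, we find a nearly planar part in them. Let $\HH$ be the hexagonal grid in the plane. We view it as an infinite wall, with disjoint horizontal double rays called \emph{rows} and disjoint vertical double rays called \emph{columns}. Both are numbered by the integers, and consecutive columns are joined by infinitely many edges, the \emph{rungs}. Walls, subwalls, bricks, outer cycles and corners are as in \cite{ktw}.

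Let $W$ be a wall in a finite graph $H$, with outer cycle $O$ and a choice of its four corners. We call $W$ \emph{flat} in $H$ if there are sets $Z\subseteq Y\subseteq V(H)$ such that
\begin{itemize}
\item $Y$ contains $W$, the set $Z$ contains the corners, and only vertices of $O$ in $Y$ have neighbours outside $Y$,
\item each component of $H[Y]-Z$ has at most three neighbours in $Z$, and
\item making these neighbourhoods complete turns $H[Z]$ into a planar graph.
\end{itemize}
Flatness in the sense of \cite{ktw} implies this, and the property passes to subgraphs of $H$ containing $W$. We need the flat wall theorem in the form proved by Kawarabayashi, Thomas and Wollan, and a routing theorem of Robertson and Seymour.

\begin{theorem}[{\cite[Theorem 1.5]{ktw}}]\label{flatwall}
For every $t$ there is $a(t)$ such that the following holds for all $r$ and all $R$ that are large enough in terms of $t$ and $r$. Let $W$ be an $R$-wall in a finite graph $H$. Then either $H$ contains a model of $K^t$ each of whose branch sets meets at least $t$ rows of $W$, or there is a set $A$ of at most $a(t)$ vertices such that some $r$-subwall of $W$ avoids $A$ and is flat in $H-A$.
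\end{theorem}

\begin{theorem}[{\cite[Section 5]{rs}}]\label{routing}
Let $Z$ be a set of $k$ vertices in a finite graph $H$, and let $H$ contain a model of $K^t$ with $t\geq 3k/2$. Suppose that there is no separation $(X,Y)$ of order less than $k$ with $Z\subseteq X$ and a branch set contained in $Y\setminus X$. Then for every partition of $Z$, there are disjoint connected subgraphs of $H$ whose intersections with $Z$ are the classes of this partition.
\end{theorem}

\begin{lemma}\label{infiniteflat}
Let $\Gamma$ have no infinite clique minor, and let $\HH'\subseteq\Gamma$ be a subdivision of $\HH$. Then there is a number $a$ such that for every $r$ there are a set $A$ of at most $a$ vertices and an $r$-wall $W\subseteq\HH'-A$ which is flat in every finite subgraph of $\Gamma-A$ containing it.
\end{lemma}

\begin{proof}
Consider families of disjoint finite connected sets $B_1,\dots,B_n$ with vertices $z_l\in B_l$ on distinct columns of $\HH'$ with positive numbers, such that the part of the column above $z_l$ avoids $B:=B_1\cup\dots\cup B_n$. We can always add a set to such a family, namely a vertex high up on a new column. If we could also always enlarge the sets to a family of the same kind in which two given sets are adjacent, we would obtain an infinite clique minor in the limit. So fix a family and indices $i\neq j$ for which this is impossible.

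Choose $n+2$ further columns with positive numbers, the last two of them consecutive. Let $t\geq 3n+3$ exceed the numbers of all $2n+2$ columns. For $R\geq t$, let $W_0$ be a wall formed by the columns $1,\dots,R$ and $R$ consecutive rows, so high that $B$ avoids $\HH'$ from these rows upwards.

Suppose that $\Gamma-B$ contains a finite model $M$ of $K^t$ each of whose branch sets meets $t$ rows of $W_0$. On the further columns choose vertices $z_1',\dots,z_n',u,u'$ above all vertices of $W_0\cup M$, so that $u$ and $u'$ are joined by a subdivided rung avoiding $M$. Let $Z$ consist of these vertices and $z_1,\dots,z_n$. For each vertex of $Z$, take the segment of its column which starts there and runs through all rows of $W_0$. Let $H$ be the union of $M$, $W_0$ and these $2n+2$ disjoint segments.

A set of fewer than $2n+2$ vertices misses one of the segments, and for each branch set it misses one of the rows meeting that branch set. So Theorem \ref{routing} applies. It gives disjoint connected subgraphs $T_l\subseteq H$ with $z_l,z_l'\in T_l$, $u\in T_i$ and $u'\in T_j$. Add $T_l$ to $B_l$ for all $l$, add the interior of the rung to $B_i$, and replace $z_l$ by $z_l'$. This makes $B_i$ and $B_j$ adjacent, a contradiction.

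Hence, for large $R$, the second outcome of Theorem \ref{flatwall} holds in each of an increasing sequence of finite graphs $H_1,H_2,\ldots\supseteq W_0$ with union $\Gamma-B$. Let $A_1,A_2,\dots$ be the sets it provides. After passing to a subsequence, the subwall and its corners are always the same, and every vertex lies in all or in at most one of the sets $A_l$. Then $A:=B\cup\bigcap_l A_l$ is as required, with $a:=|B|+a(t)$.
\end{proof}

Let $A\subseteq V(\Gamma)$ be finite. Let $W$ be any wall in $\Gamma-A$, with outer cycle $O$, which is flat in every finite subgraph of $\Gamma-A$ containing it. Let $\Gamma'$ be the subgraph of $\Gamma$ induced by $O$ and by the components of $\Gamma-A-O$ that meet $W$. Let $U$ be the set of vertices from which $\Gamma'$ contains four paths to the four corners of $W$, disjoint apart from their first vertex. We call $(\Gamma',U)$ a \emph{window} of $\Gamma$. A window is determined by finite data, so there are only countably many.

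\begin{lemma}\label{window}
If $(\Gamma',U)$ is a window, then $\Gamma'$ contains no model of $K_{3,3}$ all of whose branch sets meet $U$.
\end{lemma}

\begin{proof}
Suppose it does. We may take the model to be finite. Choose a vertex of $U$ in each branch set, together with its four paths. All this lies in a finite graph $H$ with $W\subseteq H\subseteq\Gamma'$ in which every component of $H-O$ meets $W$. Let $Z\subseteq Y$ witness that $W$ is flat in $H$. Then $Y=V(H)$. The six chosen vertices lie in $Z$, because three vertices cannot separate one of them from the corners. So the intersections of the branch sets with $Z$ give a $K_{3,3}$ minor in the planar graph from the definition of flatness, a contradiction.
\end{proof}

We next construct the planar graphs that will not fit in $\Gamma$. Let $m_0,m_1,\ldots\geq 4$ be integers, to be chosen later, and put $G_0:=\HH$. We obtain $G_{n+1}$ from $G_n$ by adding a \emph{filling} to every face. It consists of $m_n$ concentric cycles and, for each vertex $y$ of the face, $2m_n$ \emph{radial paths} starting in $y$. A radial path passes through one vertex of degree two and then meets each of the concentric cycles in exactly one vertex, ending on the innermost. Radial paths are disjoint except for their first vertices, and every vertex of a concentric cycle lies on one of them. Let $G_\infty:=\bigcup_n G_n$. Finally, let $G$ arise from $G_\infty$ by replacing each edge by infinitely many paths of length two. This graph is planar.

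By induction, $G_n$ is 2-connected and triangle-free, and its faces are bounded by cycles without chords. Contracting the interior of each filling in $G_{n+1}$ to a vertex therefore gives a triangulation of the plane without separating triangles, which is 4-connected. It follows that $G_\infty$ is 4-connected.

For a face $f$ of $G_0$ and $n\leq\infty$, let $G_n^f$ be the subgraph of $G_n$ formed by the boundary of $f$ and everything inside it. For finite $n$, its number of vertices $h_n$ depends only on $m_0,\dots,m_{n-1}$.

Suppose that $G\unlhd_2\Gamma$. Then every vertex $v$ of $G_\infty$ is represented in $\Gamma$ by one or two \emph{nodes} and a path $B_v$ joining them. For every edge $uv$ of $G_\infty$, infinitely many of the paths replacing it give independent paths in $\Gamma$ between the same node of $u$ and the same node of $v$. We fix such nodes and paths, and say that the edge $uv$ \emph{starts at} these two nodes. For $F\subseteq G_\infty$, let $M(F)$ be the union of the paths $B_v$ with $v\in V(F)$ and the paths fixed for the edges of $F$. Disjoint subgraphs $F$ have disjoint graphs $M(F)$, and:
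\begin{itemize}
\item[$(\dagger)$] If $F$ is connected and a finite set $X$ avoids $B_v$ for all $v\in V(F)$, then all these $B_v$ lie in one component of $M(F)-X$.
\end{itemize}
A node is \emph{$f$-major} if at least four edges of $G_\infty^f$ start at it. Every vertex of $G_\infty^f$ has infinite degree in that graph, so it has an $f$-major node.

\begin{lemma}\label{localise}
If $\Gamma$ has no infinite clique minor, then there are a face $f$ of $G_0$ and a window $(\Gamma',U)$ of $\Gamma$ such that $M(G_\infty^f)\subseteq\Gamma'$ and all $f$-major nodes lie in $U$.
\end{lemma}

\begin{proof}
As $G_0$ is cubic, $M(G_0)$ contains a subdivision $\HH'$ of it. We identify the cycles of $\HH'$ with those of $G_0$. Apply Lemma \ref{infiniteflat} with $r$ much larger than $a$, and let $(\Gamma',U)$ be the window given by $A$ and $W$.

For a cycle $C$ of $W$, let $\Delta(C)$ be the subgraph of $G_\infty$ formed by $C$ and everything inside it. We can find more than $a$ cycles $C$ in $W$ such that the graphs $\Delta(C)$ are disjoint from each other and from the outer cycle of $W$, and each of them contains four disjoint cycles of $W$ surrounding a brick. For one of these graphs $\Delta=\Delta(C)$, the connected graph $M(\Delta)$ avoids $A$. Hence $M(\Delta)\subseteq\Gamma'$. Let $f$ be a face of $G_0$ inside the surrounded brick.

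Let $x$ be an $f$-major node, and let $X$ be a set of at most three vertices other than $x$. At most three of the paths $B_v$ meet $X$. So some edge of $G_\infty^f$ starting at $x$ leads to a vertex $v$ with $B_v\cap X=\emptyset$. Since $G_\infty$ is 4-connected, $\Delta$ contains a path from $v$ to $C$ all of whose vertices $w$ satisfy $B_w\cap X=\emptyset$. This path meets each of the four surrounding cycles, and one of those avoids $X$ in $\Gamma$. That cycle is joined to the corners of $W$ by four disjoint paths in $W$, one of which avoids $X$. By $(\dagger)$, the set $X$ does not separate $x$ from the corners in $\Gamma'$. Menger's theorem now gives $x\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $\Gamma$ be a graph without an infinite clique minor. We choose the numbers $m_n$ so that $G\unlhd_2\Gamma$ fails.

Let $(\Gamma',U)$ be a window and $S\subseteq V(\Gamma')$ a finite set. For any three vertices of $S\cap U$, take a maximal family of disjoint finite connected sets in $\Gamma'-S$ which meet $U$ and are adjacent to all three. By Lemma \ref{window}, this family has at most two members. Let $S^+$ be the union of $S$ and all these sets. Then $S^+$ is finite, and by maximality:
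\begin{itemize}
\item[$(\ddagger)$] Every component of $\Gamma'-S^+$ that meets $U$ has at most two neighbours in $S\cap U$.
\end{itemize}
Enumerate all triples $(\Gamma',U,S_0)$ consisting of a window and a finite set $S_0\subseteq V(\Gamma')$, with repetitions if necessary. For each of them put $S_{j+1}:=S_j^+$. Recursively, choose $m_n\geq 4$ larger than the size of the set $S_{2h_n+1}$ of the $n$th triple.

Suppose that $G\unlhd_2\Gamma$. Take $f$ and $(\Gamma',U)$ from Lemma \ref{localise}, and let $S_0$ consist of the nodes of the vertices on the boundary of $f$. Let $(\Gamma',U,S_0)$ be the $n$th triple and put $T:=G_n^f$. The vertices of $T$ have at most $2h_n$ nodes. So there is $j\leq 2h_n$ such that none of these nodes lies in $S_{j+1}\setminus S_j$. We call a node of a vertex of $T$ \emph{pinned} if it lies in $S_j$.

Let $g$ be an inner face of $T$ and $y$ a vertex on its boundary. The filling of $g$ has $2m_n$ radial paths at $y$. Choose a node $y_g$ of $y$ at which the first edges of at least $m_n$ of them start. This node is $f$-major, so it lies in $U$.

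\smallskip
\noindent\textit{Claim 1:} For each inner face $g$ of $T$ there is a component $C_g$ of $\Gamma'-S_{j+1}$ which meets $U$, contains all nodes $y_g$ that are not pinned, and is adjacent to all nodes $y_g$ that are pinned.
\smallskip

\noindent\textit{Proof of Claim 1:}
Fewer than $m_n$ of the paths $B_v$ meet $S_{j+1}$. So the filling of $g$ has a concentric cycle, and for each $y$ a radial path whose first edge starts at $y_g$, such that $B_v$ avoids $S_{j+1}$ for all their vertices $v$ inside $g$. By $(\dagger)$, all these $B_v$ lie in one component $C_g$, and they contain $f$-major nodes. Each $y_g$ sends infinitely many independent paths to one of these $B_v$, and one of them has no inner vertex in $S_{j+1}$. Finally, a node $y_g$ which is not pinned lies outside $S_{j+1}$, by the choice of $j$.
\hfill$\Box$ \textit{(Claim 1)}

\smallskip
\noindent\textit{Claim 2:} If $y$ is an inner vertex of $T$ and $x$ is a node of $y$, then the faces $g$ with $y_g=x$ are consecutive around $y$.
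\smallskip

\noindent\textit{Proof of Claim 2:}
Otherwise $y$ has two nodes $x,x'$, and there are faces $g_1,g_2,g_3,g_4$ in this order around $y$ with $y_{g_1}=y_{g_3}=x$ and $y_{g_2}=y_{g_4}=x'$. The interiors of the fillings at $y$ and the neighbours of $y$ in $T$ form a ring around $y$. Divide this ring into four connected subgraphs $F_1,\dots,F_4$, each adjacent to the next, such that $F_l$ contains the interior of the filling of $g_l$. Then each of $M(F_1)$, $M(F_3)$, $x'$ is joined to each of $M(F_2)$, $M(F_4)$, $x$, by internally disjoint paths in $\Gamma'$ whose interiors avoid these six sets. Here $B_y$ joins $x'$ to $x$. All six sets meet $U$, contrary to Lemma \ref{window}.
\hfill$\Box$ \textit{(Claim 2)}

\smallskip
Consider the finest partition of the inner faces of $T$ in which $g$ and $g'$ lie in the same class whenever they have a common vertex $y$ for which $y_g=y_{g'}$ is not pinned. All nodes of the vertices on the outer cycle of $T$ are pinned. So by Claim 2, every class is connected in the dual of $T$. By Claim 1, the component $C_g$ depends only on the class of $g$.

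Let a vertex $y$ mark a class if $y_g$ is pinned for some face $g$ of that class at $y$. Each node of $y$ that is not pinned serves only one class, and $y$ has at most two nodes. Thus Lemma \ref{euler} applies, and some class is marked by three vertices. The corresponding component $C_g$ meets $U$ and has three neighbours in $S_j\cap U$. This contradicts $(\ddagger)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $s\geq 3$ use Theorem \ref{pos}. For $s\leq 2$ use Theorem \ref{neg}, noting that $\unlhd_1$ implies $\unlhd_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{k33}]
The class contains all planar graphs, and none of its members has an infinite clique minor. So Theorem \ref{neg} settles the case $s\leq 2$.

For $s=3$, let $\Gamma$ be the graph from Theorem \ref{pos}. Start with a copy of $\Gamma$ and repeat the following step infinitely often. To every set of at most two pairwise adjacent vertices, including the empty set, glue infinitely many copies of $\Gamma$ and of $K^5$, in all possible ways. Since $K_{3,3}$ is 3-connected, the resulting graph $\Gamma^+$ has no $K_{3,3}$ minor.

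Every countable graph $G$ without a $K_{3,3}$ minor has a tree-decomposition of adhesion at most two whose torsos are planar or isomorphic to $K^5$ (see \cite{kt,geo}). Root the tree and embed each torso after its parent, using a new copy of $\Gamma$ or $K^5$. By the last sentence of Theorem \ref{pos}, the vertices which a torso shares with its parent need not be split in it. If there are two of them, the edge between them is represented by a single edge in both embeddings, and we use a copy glued along this edge. If there is one, we use a copy glued at a vertex of its set $N_v$. In this way each vertex of $G$ is split only in the first torso containing it, so $G\unlhd_3\Gamma^+$.
\end{proof}

\end{document}
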